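\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\def\cL{{\mathcal L}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\ep{\varepsilon}

\begin{document}
\title[The Calabi flow on toric surfaces]{The Calabi flow on toric surfaces of Picard rank at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Chen and He \cite{CH} studied the Calabi flow on toric Fano surfaces. They assumed that the extremal Hamiltonian potential is positive, that the initial metric is toric, and that its Calabi energy is below an explicit threshold. They proved long time existence and subsequential convergence to an extremal metric. Chen, Li, Wang and Zheng \cite{CLWZ} have now proved long time existence on every compact K\"ahler surface. By Li, Wang and Zheng \cite{LWZ}, the flow then converges whenever the class contains an extremal metric. What remains is to decide which classes do.

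For toric surfaces this is a question about convex polygons \cite{Do,WZ1}, but the answer has been known in few cases. Calabi \cite{Ca} treated the Hirzebruch surfaces. Chen, LeBrun and Weber \cite{CLW} treated some classes on the two-point blowup of $\mathbb{CP}^2$, and Luo and Chen treated all of them (see the account in \cite{DM}). Wang and Zhou \cite{WZ1} found a surface of Picard rank $7$ with a class that contains no extremal metric, and they expected no example of rank $5$. They later proposed an example of rank $6$ \cite{WZ2}. Delcroix and Mohammadi \cite{DM} showed that the argument for it fails. They gave numerical evidence that there is no example of rank $6$, and left the question open. We settle it.

\begin{theo}\label{main}
Let $M$ be a smooth compact toric surface of Picard rank at most $6$. Then every K\"ahler class on $M$ contains an extremal metric. The Calabi flow from any K\"ahler metric on $M$ exists for all time, and the modified Calabi flow converges smoothly to an extremal metric in the initial class.
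\end{theo}

The modified flow is the Calabi flow corrected by the automorphisms generated by the extremal vector field \cite{LWZ}. The bound $6$ is optimal; see Remark \ref{sharp}. Toric Fano surfaces have rank at most $4$, so we obtain the following.

\begin{cor}
The conclusion of the theorem of Chen and He holds on every toric Fano surface and in every K\"ahler class, with no assumption on the extremal Hamiltonian potential or on the symmetry or energy of the initial metric.
\end{cor}

\begin{rmk}
The new part of Theorem \ref{main} is the existence statement. The statement on the flow follows from it by \cite{LWZ} and the recent preprint \cite{CLWZ}; the existence statement uses neither. The reduction to one crease is due to Donaldson \cite{Do} and Wang--Zhou \cite{WZ1}. The splitting into two pieces with the same extremal function appears in \cite{Do,Sz}, and conditions related to our second variation appear in \cite{AAS}. We eliminate the extremal function between the first and second variations, and then contradict the resulting inequality using the lattice.
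\end{rmk}

\section{Critical Creases}

In this section we reduce the theorem to an inequality on polygons. A K\"ahler class on $M$ corresponds to a Delzant polygon $P=\{\ell_e\ge0\}$ with $n=b_2(M)+2$ edges. The normals $\nu_e=d\ell_e$ are primitive. We write $e^2$ for the self-intersection of the curve of an edge $e$, so the normals of its two neighbours add up to $-e^2\nu_e$. Let $d\sigma$ be lattice length on $\partial P$, and put
\[
\cL(f)=\int_{\partial P}f\,d\sigma-\int_PAf .
\]
Here $A$ is the affine function for which $\cL$ vanishes on affine functions. We quote the following results.

\begin{theo}\label{known}
\emph{(i)} The classes that contain an extremal metric form a nonempty \cite{WZ1} and open \cite{LS} subset of the K\"ahler cone. For these classes $\cL\ge0$ on convex functions \cite{Do,ZZ1}.

\emph{(ii)} Suppose that $\cL\ge0$ on convex functions, and that $\cL(\ell_+)>0$ for each nonconstant affine $\ell$ that vanishes somewhere in the interior of $P$. Then $P$ is uniformly K-stable \cite[\S5]{Do}, \cite{WZ1}, and hence the class contains an extremal metric \cite{CC,He}; see also \cite{Ap}.
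\end{theo}

\begin{defi}
A chord $I=[p,q]=P\cap\{\ell=0\}$ that meets the interior of $P$ is a \emph{critical crease} if $\cL\ge0$ on convex functions and $\cL(\ell_+)=0$.
\end{defi}

From now on we assume that $n\le8$ and that $I$ is a critical crease, and we seek a contradiction. The crease cuts $P$ into pieces $Q_1,Q_2$. Let $E_p,E_q$ be the edges through $p,q$; at a vertex we take the edge on the side $\ell<0$. Write $\ell_p,\ell_q$ for their defining functions, and set
\[
w_p=1/\ell_p(q),\quad w_q=1/\ell_q(p),\quad X=w_p\ell_p,\quad Y=w_q\ell_q,\quad \rho=w_q/w_p .
\]
We parametrize $I$ by $X\in[0,1]$. Once $p$ and $q$ are named, we scale $P$ so that $w_p=1$.

\begin{lemma}
For every affine $h$ and $i=1,2$,
\begin{equation}\label{bal}
\int_{\partial Q_i\setminus I}h\,d\sigma=\int_{Q_i}Ah .
\end{equation}
If $h\ge0$ on $I$, then
\begin{equation}\label{hess}
\int_IAh^2\,dX\le w_ph(p)^2+w_qh(q)^2 .
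\end{equation}
\end{lemma}

\begin{proof}
The function $s\mapsto\cL((\ell+sh)_+)$ has a minimum at $s=0$. Its derivative there vanishes, which gives \eqref{bal}. If $h>0$ on $I$ and $s\downarrow0$, the crease moves into $\{\ell<0\}$. The coefficient of $s^2$ is then a positive multiple of the right side of \eqref{hess} minus the left side. The case $h\ge0$ follows by continuity.
\end{proof}

For $\ep\in[0,\infty]$ put $N=1+\ep+\ep^2$. The measure $(1-y+\ep y)^2dy$ on $[0,1]$ has mass $N/3$ and barycentre
\[
\theta=\frac{1+2\ep+3\ep^2}{4N}\in[\tfrac14,\tfrac34].
\]
We always let $\theta$ and $\ep$ correspond in this way. Define $k(\theta)=3/N$, so that $k(1-\theta)=\ep^2k(\theta)$. Extend $k$ by $3/(4\theta)$ on $(0,\frac14]$ and by $0$ on $[\frac34,\infty)$. Put $K(\theta)=k(\theta)+k(1-\theta)$. Then \eqref{hess} says that
\begin{equation}\label{psi}
A|_I(\theta)\le\Psi(\theta):=k(\theta)+\rho k(1-\theta),\qquad \tfrac14\le\theta\le\tfrac34 .
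\end{equation}
Since $k'=-12(1+2\ep)/(1+4\ep+\ep^2)$, the functions $k$ and $K$ are $C^1$ and convex. The function $\theta K(\theta)$ is nondecreasing on $(0,1)$; on $[\frac14,\frac34]$ it equals $\frac34(1+(\ep^2+2\ep^4)/N^2)$. On $[\frac14,\frac34]$ we also have $2\le K\le3$, $\ep k\le1$ and
\begin{equation}\label{num}
K\ge\tfrac{45}{8}(\tfrac34-\theta),\qquad K\ge\tfrac72(1-\theta),\qquad(\theta-\tfrac14)k\le\tfrac4{15}.
\end{equation}
These amount to $32\ep^2-15\ep+2\ge0$, $17\ep^2-14\ep+3\ge0$ and $16N^2\ge45\ep(1+2\ep)$. The last one follows from $16N\ge7+40\ep$.

If $E_p,E_q$ are not parallel, put $d=|\det(\nu_p,\nu_q)|$ and $x=|1-X-Y|$. Let $Q_1$ be the piece contained in the triangle $X+Y\le1$. If they are parallel, put $x=|\ell|$. The edges of $P$ other than $E_p,E_q$ that bound $Q_i$ are its \emph{inner edges}. There are $n_i-1$ of them, where $n_1+n_2=n$.

Let $z_i$ be the barycentre of $Q_i$ with weight $x$. Write $X_i,Y_i,\delta_i$ for the values of $X,Y,x$ at $z_i$. By \eqref{bal},
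\[
A(z_i)=R_i:=\int_{\partial Q_i}x\,d\sigma\Big/\int_{Q_i}x .
\]
On the slice $X=y$ of $Q_i$, with $0\le y\le1$, the function $x$ ranges over $[0,u(y)]$ with $u$ concave. As $u/(1-y)$ is nondecreasing, $X_i\ge\frac14$. Likewise $Y_i\ge\frac14$. So the segment $z_1z_2$ meets $I$ at a point $\theta\in[\frac14,\frac34]$, and \eqref{psi} gives
\begin{equation}\label{crit}
\bar R:=(1-t)R_1+tR_2\le\Psi(\theta),\qquad \theta=(1-t)X_1+tX_2,
\end{equation}
where $t=\delta_1/(\delta_1+\delta_2)$. This inequality does not involve $A$.

\section{Boundary Estimates}

In this section we bound $R_1$ and $R_2$ from below. Fix an edge $E$, and walk from it along $\partial P$ in one direction while $\ell_E$ increases. The \emph{multiplicities} $m_i=|\det(\nu_E,\nu_{e_i})|$ of the edges $e_i$ that we meet satisfy $m_1=1$ and $m_{i-1}+m_{i+1}=-e_i^2m_i$. We call $C=(m_1,\dots,m_j)$, or any initial part of it, a \emph{chain}. In lattice coordinates with $y=\ell_E$, we have $d\sigma=\alpha_i\,dy$ on $e_i$, where $\alpha_i=1/m_i$. The slope changes by $\alpha_i\alpha_{i+1}$ at the next vertex.

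We recall some standard facts. A chain that ends in $1$ is called a \emph{fibre}. It arises from $(1)$ by repeatedly inserting the sum of two neighbours, with $m_0=m_{j+1}=0$. We call $E$ a \emph{section} if $-\nu_E$ is also a normal of $P$. The remaining $n-2$ edges then form the two fibres of a ruling. Sections exist when $n\ge4$. An edge in a fibre with $j$ entries has $1-j\le e^2\le0$. Let $M(C)$ be the largest entry of $C$. Deleting it and using induction, we get
\begin{equation}\label{fib}
M(C)\le m_j+1,\ \ 2m_j+1,\ \ 3m_j+2,\ \ 5m_j+3\quad\text{for } j=3,4,5,6 .
\end{equation}
Define
\[
S(C)=\min_{0=\tau_0\le\dots\le\tau_j=1}\Big(\sum_{i=1}^j\alpha_i(\tau_i-\tau_{i-1})-\sum_{i=1}^{j-1}\alpha_i\alpha_{i+1}\tau_i(1-\tau_i)\Big),
\]
and $S^*(C)=\frac34S(C)+\frac1{4M(C)}$. Note that $S\le1/M$, and that $S$ does not decrease when we pass to a part of $C$.

\begin{lemma}\label{chain}
\emph{(i)} Cut $C$ into blocks at the interior entries that exceed both neighbours. For a block from $m_a$ to $m_b$ put $\kappa=\sum_{a\le i<b}\alpha_i\alpha_{i+1}$. Then
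\begin{equation}\label{block}
S(C)\ge\alpha_j-\sum_{\rm blocks}\Big((\alpha_b-\alpha_a)_++\frac{(\kappa-|\alpha_a-\alpha_b|)_+^2}{4\kappa}\Big).
\end{equation}
In particular $S=1/M$ if $C$ first increases strictly and then decreases strictly.

\emph{(ii)} A fibre has $S\ge(5-j)/4$. A chain with $j\le3$ has $S\ge1/(m_j+1)$.

\emph{(iii)} A fibre with $j=5$ has $S^*\ge\frac15$. It has $S\ge\frac1{10}$ unless all its entries are $1$.

\emph{(iv)} A chain $(1,a,b,d)$ has $dS\ge\frac14$, except possibly when $a=1$, $d=bc-1$, and either $b=1$, $c\ge3$, or $c\ge7$.
\end{lemma}

\begin{proof}
(i) The quantity minimized is $\alpha_j+\sum f_i(\tau_i)$, where
\[
f_i(\tau)=(\alpha_i-\alpha_{i+1})\tau-\alpha_i\alpha_{i+1}\tau(1-\tau).
\]
On $[0,1]$, $f_i$ increases if $m_i<m_{i+1}$ and decreases if $m_i>m_{i+1}$. Otherwise $m_i=m_{i+1}=1$. Within a block the entries first fall, then may stay at $1$, and then rise. So the sum does not increase if we replace all $\tau_i$ of a block by a suitable one of them. Minimizing one quadratic for each block gives \eqref{block}.

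(ii) Inserting an entry whose edge has length $s=\alpha_i(\tau_i-\tau_{i-1})$ changes the quantity minimized by $-s(1-s)\ge-\frac14$. This proves the first claim. The second follows from \eqref{block} and \eqref{fib}.

(iii) Up to reversal there are nine such fibres. For $11111$, $11121$, $11211$, $11231$, $13521$, formula \eqref{block} gives $0,\frac1{10},\frac16,\frac{11}{60},\frac15$. For $11321$, $12121$, $12341$, $13231$ it gives $\frac14$.

(iv) Let $a\ge2$. If $a<b$ or $b>d$, then $S=1/M\ge1/(2d+1)$. Otherwise $a=b+1$, and either $C=(1,2,1,1)$ or $d\ge a$. In the latter case \eqref{block} gives $dS\ge1-a/(a+d)\ge\frac12$.

Let $a=1$. If $d\le b$, then $C=(1,1,1,1)$, or $b=d+1$ and $S\ge1/(d+2)$. If $d>b$, write $d=bc-1$ with $c\ge2$. Then
\[
dS\ge1-\frac{(c+1)^2}{4(d+c)},
\]
and this is less than $\frac14$ only if $c^2-(3b+1)c+4>0$.
\end{proof}

The next lemma is the main analytic estimate. Put $K_0=k$ and $K_1=K$.

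\begin{lemma}\label{cap}
Let $u\ge0$ be concave and piecewise affine on $[0,1]$, with pieces and changes of slope given by a chain $C$; pieces of length zero are allowed. Let $\alpha=\alpha_i$ on the $i$th piece. If $\lambda\in\{0,1\}$ and $a$ is affine with $a\le K_\lambda$ on $(0,1)$, then
\[
u(0)^2+\lambda u(1)^2+2\int_0^1(\alpha-S(C))u\ge\int_0^1au^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} For $J=[y_0,y_1]\subset[0,1]$ put $\lambda_J=\lambda$ if $y_1=1$, and $\lambda_J=1$ otherwise. Set
\[
B_J(h,v)=(hv)(y_0)+\lambda_J(hv)(y_1)-\int_Jahv .
\]
The function $(1-\theta)K_\lambda(\theta)$ is nonincreasing, $\theta K(\theta)$ is nondecreasing, and $k\le K$. Shrinking $[0,1]$ first from the left and then from the right, we get
\[
a(y)\le|J|^{-1}K_{\lambda_J}\big((y-y_0)/|J|\big)
\]
inside $J$. By the definition of $k$, this implies $B_J(h,h)\ge0$ for affine $h\ge0$ on $J$. Minimize $B_J(h,h)$ among such $h$ with $h(y_0)+h(y_1)=1$. The minimizer satisfies $B_J(h,v)\ge0$ for all affine $v\ge0$ on $J$.

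\emph{Step 2.} We claim that, for this $h$ and any $v\ge0$ on $J$ with $v-u$ affine,
\begin{equation}\label{lin}
B_J(h,v)+\int_J(\alpha-S(C))h\ge0 .
\end{equation}
Rescale $J$ to $[0,1]$, and write $z=1-y$ and $h=h_0z+h_1y$. Solve $-F''=ah$ with $F(0)=F(1)=0$, and write $F=yz(c_0z^2+c_1yz+c_2y^2)$. Step 1 gives $c_0=F'(0)\le h_0$ and $c_2=-F'(1)\le\lambda_Jh_1$. Since $h$ divides $F''$,
\[
c_1=\frac{3(h_0+h_1)(c_0h_1+c_2h_0)}{h_0^2+4h_0h_1+h_1^2}.
\]
Put $\mu=\int_0^1h$ and $\tau(y)=\mu^{-1}\int_0^yh$. The polynomial $\mu\tau(1-\tau)$ has the same form as $F$, with coefficients $h_0$, $(\Sigma^2+4\Pi)/2\Sigma$, $h_1$. Here $\Sigma=h_0+h_1$ and $\Pi=h_0h_1$. We have
\[
c_1\le\frac{6\Pi\Sigma}{\Sigma^2+2\Pi}\le\frac{\Sigma^2+4\Pi}{2\Sigma},
\]
because $(\Sigma^2-2\Pi)(\Sigma^2-4\Pi)\ge0$. Hence $F\le\mu\tau(1-\tau)$. Integration by parts gives
\[
\int ahv=c_0v(0)+c_2v(1)+\sum\alpha_i\alpha_{i+1}F(\text{$i$th vertex}),
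\]
and \eqref{lin} follows from the definition of $S(C)$.

\emph{Step 3.} Fix $S'<S(C)$. For affine $g\ge0$ on $[0,1]$ put $v=(u-g)_+$ and
\[
G(g)=\tfrac12\Big(v(0)^2+\lambda v(1)^2-\int av^2\Big)+\int(\alpha-S')v .
\]
Suppose that $G(0)<0$. Since $\liminf G\ge0$ as $g\to\infty$, $G$ attains a negative minimum at some $g$. Let $J$ be the support of the corresponding $v$, and take $h$ from Step 1. Outside $J$ we have $g>u\ge0$, so $g+sh\ge0$ for small $s>0$. By \eqref{lin}, the derivative of $G$ in the direction $h$ is at most $-(S(C)-S')\int_Jh<0$. This is a contradiction. Now let $S'\to S(C)$.
\end{proof}

For the rest of this section, and in Sections 4 and 5, $E_p$ and $E_q$ are not parallel. Let $C_p$ be the chain that starts after $E_p$, runs along $Q_1$, and ends with $E_q$. It has $n_1$ entries, the last being $d$. Define $C_q$ symmetrically, and put
\[
s_p=dS(C_p),\qquad s_q=dS(C_q).
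\]
Let $C'$ be the whole chain that leaves $E_p$ in the other direction. Denote its last entry by $m'$.

\begin{lemma}\label{est}
Let $v$ be a primitive lattice vector along which $x$ increases on $Q_i$. If $|\nu_e(v)|\le M$ for the edges on which the slices parallel to $v$ end, then
\begin{equation}\label{shal}
R_i\ge\frac{4\,dx(v)}{3M\delta_i}.
\end{equation}
Moreover, when $s_p$, $s_q$, $S(C')$ respectively are nonnegative,
\begin{equation}\label{Rs}
\begin{gathered}
R_1\ge K(X_1)+\frac{4\rho s_p}{3\delta_1},\qquad R_1\ge\rho K(Y_1)+\frac{4s_q}{3\delta_1},\\
R_2\ge k(X_2)+\frac{4\rho\,dS(C')}{3\delta_2}.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be a lattice coordinate that is constant along $v$, and let $x$ range over $[l(y),r(y)]$ on a slice. Since $(r^2-l^2)^2\le r(r^3-l^3)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\int r\,dy\ge\frac{4\,dx(v)}{3\delta_i}\int_{Q_i}x .
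\end{equation}
This proves \eqref{shal}. For $v$ parallel to $E_p$ we have $dx(v)=d\rho$.

For the first bound in \eqref{Rs}, apply Lemma \ref{cap} to the lattice widths $u$ of $Q_1$. Take $\lambda=1$, noting that $u(1)=0$, and let $a$ be the tangent to $K$ at $X_1$. Then use \eqref{cs}. The second bound is symmetric.

For the third, apply Lemma \ref{cap} to $Q_2\cap\{X\le1\}$, with $\lambda=0$ and $a$ the tangent to $k$ at $X_2$. The part $X>1$ only helps, since there $a\le0$ and $\alpha\ge S(C')$. Use \eqref{cs} again.
\end{proof}

Suppose that $E_p$ is not a section. Then $\ell_p$ is maximal at a single vertex. Its edges have multiplicities $m'$ and, on the side of $E_q$, some $m$. Put $\omega=d\rho/(mm')$. Write $Q_2=\{l(X)\le x\le r(X)\}$. Then $l=0$ on $[0,1]$ and $l'\ge1$ afterwards. The two slopes at the top vertex differ by $\omega$, so
\begin{equation}\label{slope}
r'\ge1-\omega,\qquad (r-l)'\ge-\omega .
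\end{equation}

\section{Comparison of the Two Pieces}

In this section $\theta$ is the point in \eqref{crit}. We name $p$ and $q$ so that $k(\theta)\ge\rho k(1-\theta)$, that is,
\[
\vartheta:=\rho\ep^2\le1,\qquad \Psi(\theta)=(1+\vartheta)k(\theta).
\]

\begin{prop}\label{comp}
Assume that $s_p,s_q>0$. None of the following can occur.

\emph{(a)} $S(C')\ge0$, $s'>0$ and $1/s_p+1/s'<\frac{15}2$. Here $s'=dS(C')$; if $\rho\ge\frac{16}{25}$ we may instead take $s'=dS^*(C')$.

\emph{(b)} $R_2\ge4\beta/(3\delta_2)$ for some $\beta>0$ with $1/s_q+1/\beta<\min(\frac{15}2,\frac{10}3\rho)$.

\emph{(c)} $E_p$ is not a section, $s_p\ge\frac14$ and $\omega\le\frac23$.
\end{prop}

\begin{proof}
We write $k=k(\theta)$ and $\cU=(1-t)K(X_1)$.

(a) Put $\cV=\frac43\big((1-t)s_p/\delta_1+ts'/\delta_2\big)$. Since $\delta_1\le\frac34-X_1$, \eqref{num} gives
\begin{equation}\label{UV}
\cU\cV=\frac{4K(X_1)}{3\delta_1}\big((1-t)^2s_p+t^2s'\big)\ge\frac{15}{2}\Big(\frac1{s_p}+\frac1{s'}\Big)^{-1}>1 .
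\end{equation}
Let $s'=dS(C')$. By \eqref{Rs} and the convexity of $k$,
\begin{equation}\label{mix}
\bar R\ge(1-\gamma)k+\gamma\cU+\rho\cV\qquad(0\le\gamma\le1).
\end{equation}
Take $\gamma=\vartheta$. Then $\vartheta\cU+\rho\cV>2\rho\ep\ge2\vartheta k$, which contradicts \eqref{crit}.

Let $s'=dS^*(C')$. Averaging the last bound of \eqref{Rs} with \eqref{shal} gives \eqref{mix} for $\gamma\ge\frac14$. If $\vartheta\ge\frac14$ we conclude as before. Otherwise take $\gamma=\frac14$. Then $\cU/4+\rho\cV>\sqrt\rho$, while
\[
(\tfrac14+\vartheta)k\le(\tfrac34+\tfrac32\sqrt\rho\,\ep)/N\le\sqrt\rho,
\]
because $\sqrt\rho\,(1-\ep/2+\ep^2)\ge\frac45\cdot\frac{15}{16}$. Again \eqref{crit} fails.

(b) Use the second bound of \eqref{Rs}. As in \eqref{UV},
\[
\bar R^2\ge30\rho\,(1/s_q+1/\beta)^{-1}>H^2,\qquad H=\max(3,2\sqrt\rho).
\]
The quadratic $HN-3-3\rho\ep^2$ is nonnegative at $\ep=0$ and at $\ep=\rho^{-1/2}$. It is either concave or has nonnegative coefficients. Hence $\Psi(\theta)\le H<\bar R$.

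(c) We first show that $X_2\ge1$. Put $g=1-\omega$ and $r_1=r(1)$. By \eqref{slope}, $r_1\ge g$, and $r(1-z)\le r_1-gz$ for $0\le z\le1$. At $X=1+z$ with $0\le z\le r_1/\omega$, we have $r-l\ge r_1-\omega z$ and $r+l\ge r_1+(2-\omega)z$. Therefore
\[
12\int(X-1)(r^2-l^2)\,dX\ge\frac{2+\omega}{\omega^3}\,r_1^4-(6r_1^2-8r_1g+3g^2).
\]
For $\omega\le\frac23$ we have $(2+\omega)g^2\ge\omega^3$. So the right side is at least $(r_1-g)^3(r_1+3g)/g^2\ge0$.

Thus $k(X_2)=0$, whence $\cU\ge k$. Also $1-t\ge(1-\theta)/(1-X_1)$. By \eqref{num}, $\cU\ge\frac72(1-\theta)$. Since $\delta_1\le\frac12$ and $X_1\ge\frac14$, the quantity $\cV_1=(1-t)/(3\delta_1)$ is at least $\frac89(1-\theta)$. If $\ep=0$, then $\bar R\ge\cU+\rho\cV_1>\Psi(\theta)$. Otherwise
\[
\cU+\frac{\cV_1}{\ep^2}\ge\Big(\frac72+\frac8{9\ep^2}\Big)\frac{3+2\ep+\ep^2}{4N}>\frac{24}{4N}=2k ,
\]
because the product in the numerator is at least $\frac{205}{18}+2\sqrt{112/9}+2\sqrt{28/3}>24$. Hence $\bar R\ge(1-\vartheta)k+\vartheta(\cU+\cV_1/\ep^2)>\Psi(\theta)$.
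\end{proof}

\section{Monotonicity}

When $Q_1$ has many edges, $Q_2$ has few, and \eqref{bal} gives information on the gradient of $A$. In this section the naming of $p$ and $q$ is free.

\begin{lemma}\label{base}
Let $v$ be a primitive lattice vector that is not parallel to $I$. Let $B\subset\partial Q_2$ be part of an edge with $\nu_B(v)=-1$. If every line parallel to $v$ that meets $Q_2$ also meets $B$, then $dA(v)>0$. This applies when $B$ is an inner edge of $Q_2$ with $B^2\ge0$ and $v$ is parallel to a neighbour of $B$.
\end{lemma}

\begin{proof}
In lattice coordinates $Q_2=\{0\le\xi\le w(y)\}$, with $\xi=\ell_B$ and $w$ concave. Let $h$ be the projection of $w$ to the affine functions in $L^2(w\,dy)$. The convex function $h-w$ is either zero or has the sign pattern $+,-,+$. Hence $h\ge w$ at the endpoints, and $h>0$ inside. Moreover $\int w(h-w)\phi\ge0$ for convex $\phi$, as one sees by subtracting from $\phi$ its chord through the two zeros of $h-w$.

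Apply \eqref{bal} to $h-2\xi$. The right side is
\[
dA(v)\int\big(\tfrac16w^3+\tfrac12w(h-w)^2\big)dy .
\]
On the left, edges parallel to $v$ contribute $w(h-w)\ge0$. The rest is $\int(h+\alpha(h-2w))\,dy$, where $0\le\alpha\le1$ and $\alpha=0$ over $I$. The integrand is at least $\min(h,2(h-w))\ge2w(h-w)/h$, and it is strictly larger than $2w(h-w)/h$ over $I$. Since $1/h$ is convex, the integral is positive.

For the last assertion, let $e',e''$ be the neighbours of $B$. The function $\ell_{e'}+\ell_{e''}+B^2\ell_B$ is constant, so $\ell_{e'}$ and $\ell_{e''}$ take all their values on $B$.
\end{proof}

\begin{prop}\label{mono}
Suppose that $dA(v)>0$, $\nu_p(v)>0$ and $\Gamma=\nu_q(v)/\nu_p(v)\ge0$. None of the following can occur.

\emph{(a)} $\Gamma=0$, $s_q\ge0$ and $5s_q+\rho\ge1$.

\emph{(b)} $\Gamma\le1$ and $s_q\ge\frac14$.

\emph{(c)} $\Gamma\le2$ and $s_q\ge\frac13$.
\end{prop}

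\begin{proof}
Move $z_1$ along $v$ until it meets $I$, at $\theta=X_1+\delta_1/(1+\Gamma\rho)$. Then $\frac14\le Y_1\le1-\theta$, so \eqref{psi} gives $R_1<\Psi(\theta)$. By \eqref{num},
\[
\frac{4s_q}{3\delta_1}\ge\frac{5s_q\,k(\theta)}{1+\Gamma\rho}.
\]
If $\Gamma=0$ or $\theta\ge\frac12$, then $K(Y_1)-k(1-\theta)\ge k(\theta)$. In the remaining case $\ep\le1$, and $K(Y_1)-k(1-\theta)\ge2-\ep^2k(\theta)\ge\frac23k(\theta)$. So \eqref{Rs} gives $R_1\ge\Psi(\theta)$ in case (a), and also whenever $5s_q\ge(1+\Gamma\rho)(1-\frac23\rho)$. The last expression is at most $\frac{25}{24}$ for $\Gamma\le1$, and at most $\frac43$ for $\Gamma\le2$.
\end{proof}

\begin{prop}\label{quad}
We cannot have $n_2=2$ and $n_1\ge2$.
\end{prop}

\begin{proof}
The inner edge $B=[p',q']$ of $Q_2$ has $B^2=d\ge1$, so it is a section. Assume that $\rho\le1$. Let $O$ be the point $X=Y=0$, and put $a=|Op|/|Op'|$ and $b=|Oq|/|Oq'|$. Then $b\le a$. We claim that $A(p)\ge A(q)$, and that $\eta=A|_I(\frac12)/w_p$ satisfies
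\begin{equation}\label{eta}
\eta\le0\ \text{ if } d\ge2,\qquad \eta<\tfrac23\ \text{ if } d=1 .
\end{equation}

To prove this, scale for the moment so that $Op'$ and $Oq'$ have lattice length $1$. The case $a=1$ will follow by continuity. Put
\[
U=1-\frac{2b(1-a)}{1-ab},\quad V=1-\frac{2a(1-b)}{1-ab},\quad \kappa=\frac{U+V}2,\quad s=\frac{U-V}2 .
\]
Then $\kappa\ge0$ and $0\le s\le1-\kappa$. Take affine coordinates along the diagonals of $Q_2$, with
\[
p=(\tfrac{1-U}2,0),\quad q=(0,\tfrac{1-V}2),\quad q'=(-\tfrac{1+U}2,0),\quad p'=(0,-\tfrac{1+V}2).
\]
The centroid is $z_*=-\frac13(U,V)$, and the covariance matrix is
\[
\Lambda=\frac1{72}\begin{pmatrix}3+U^2&-2UV\\-2UV&3+V^2\end{pmatrix}.
\]
The sides $pp'$, $qq'$, $B$ have masses $\mu_e=2\kappa/(1+U)$, $2\kappa/(1+V)$, $d$. If $z_e$ are their midpoints, then \eqref{bal} gives
\[
|Q_2|A(z)=\sum_e\mu_e\big(1+(z_e-z_*)^T\Lambda^{-1}(z-z_*)\big).
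\]
With $\Delta=3+U^2+V^2-U^2V^2$, this yields
\begin{align*}
|Q_2|\Delta\,(A(p)-A(q))&=24s\,\big(d-1+ab+2\kappa(1-\kappa)\big)\ge0,\\
|Q_2|\Delta\,A|_I(\tfrac12)&=6Z,\qquad Z=2\kappa(1+\kappa^2+s^2)-d(1+\kappa^2-s^2).
\end{align*}
If $d\ge2$ then $Z\le0$, since $(1+\kappa)s^2\le(1-\kappa)(1+\kappa^2)$.

If $d=1$, write $\kappa=\kappa_0(1-s)$, where $\kappa_0=(1-b)/(1+b)$. For fixed $\kappa_0$, the quotient $Z/(1-s)$ is a convex quadratic in $s$. Its values at $s=0,1$ are $(2\kappa_0-1)(1+\kappa_0^2)$ and $4\kappa_0-2$. Also $w_p=1/b$, $|Q_2|=2\kappa/((1+U)(1+V))$ and $(1+U)(1+V)\le\Delta$. Hence
\[
\eta\le\frac{6b(2\kappa_0-1)_+}{\kappa_0}=\frac{6b(1-3b)_+}{1-b}<\frac23 .
\]
This proves the claim. We return to the scale $w_p=1$.

Next, $R_1>\eta$. This is clear for $d\ge2$. For $d=1$, $C_p$ is a fibre with at most six entries, so $S(C_p)\ge-\frac14$ and $M(C_p)\le8$. With $u$ the width of $Q_1$, put $R_0=2\int u/\int u^2$. Lemma \ref{cap} gives $R_1\ge2-R_0/4$, and trivially $R_1\ge R_0/8$. So $R_1\ge\frac23$.

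If $\rho=1$, then $A=\eta$ on $I$. By Lemma \ref{base}, $A$ increases along $E_q$ towards $B$. Hence $R_1=A(z_1)<\eta$, a contradiction.

Let $\rho<1$, and let $v$ be parallel to $B$ with $\nu_p(v)=1$ and $\nu_q(v)=-1$. The point $q$ is farther from $B$ than $p$ is. So Lemma \ref{base} applies to the side $qq'$, and $dA(v)>0$. Moving along $v$, the point $z_1$ meets the line of $I$ at $X=X_1+\delta'$, where $\delta'=\delta_1/(1-\rho)$. As $A|_I$ is nonincreasing, $R_1<A|_I(\frac14+\delta')$. Since $R_1>\eta$, we must have $\delta'<\frac14$. Now \eqref{psi} at $\frac14$ and \eqref{eta} give $R_1<3-\frac{28}3\delta'$.

The fibre of the ruling that contains $E_p$ has at most five entries, so its multiplicities are at most $5$. Thus \eqref{shal}, applied to $-v$, gives $R_1\ge4/(15\delta')$. This is impossible, because $4\cdot\frac4{15}\cdot\frac{28}3>9$.
\end{proof}

\section{Rule Out Creases}

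\begin{prop}\label{none}
A Delzant polygon with at most eight edges has no critical crease.
\end{prop}

\begin{proof}
\emph{Case 1: $E_p$ and $E_q$ are parallel.} Here $\rho=1$ and $\Psi=K$. The inner edges of the two pieces form two fibres with at most six entries in total. By Lemma \ref{chain}(ii) both have $S\ge0$, and one has $S>0$. Lemma \ref{cap} with $\lambda=1$ gives $R_i\ge K(X_i)$, with one inequality strict. As $K$ is convex, this contradicts \eqref{crit}.

In the other cases $n_2\ge2$.

\smallskip
\emph{Case 2: $n_1=1$.} Now $Q_1$ is a triangle and $d=1$. Assume that $\rho\le1$. From \eqref{bal} on $Q_1$ we find $A=6(1-2X)+6\rho(1-2Y)$. So $A\le(1-\rho)(6-12X)$ on $Q_2$. If $u$ is the lattice width of $Q_2$, then
\[
0<\sigma(\partial Q_2\setminus I)=\int_{Q_2}A\le(1-\rho)\int_0^1(6-12y)u\,dy .
\]
If $E_p$ is not a section, $u$ is nondecreasing on $[0,1]$ by \eqref{slope}, and the last integral is not positive. If $E_p$ is a section, then $S(C')\ge0$. Integrate by parts using $F=y(1-y)(1-2y)\le y(1-y)$. The last integral is then at most $u(0)+\int_0^1\alpha\le\sigma(\partial Q_2\setminus I)$. Both alternatives are contradictory.

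By Proposition \ref{quad} we may now assume that $n_1\ge2$ and $n_2\ge3$.

\smallskip
\emph{Case 3: $n_1=5$ and $n_2=3$.} Let $B,B'$ be the inner edges of $Q_2$. Then $d=1-B^2B'^2$.

Suppose that $d=1$. We may assume that $B^2=0$ and that $B$ is adjacent to $E_q$. Then $A$ increases along $E_q$, so $R_1<\Psi(\theta)$ with $\theta=X_1+\delta_1$. Both $C_p$ and $C_q$ are fibres with five entries. By Proposition \ref{mono}(a) and Lemma \ref{chain}(iii), either $\rho<\frac12$, or $\rho<1$ and $C_q=(1,1,1,1,1)$.

In the first case $R_1\ge K(X_1)\ge\Psi(\theta)$. Indeed $K(X_1)\ge K(\theta)$ if $\theta\le\frac12$, and $\Psi(\theta)\le2$ otherwise. In the second case $\ell_e(q)\le1$ for all edges of $Q_1$. As in \cite{ZZ2}, the divergence theorem gives $\sum_e\ell_e(q)\int_{e\cap Q_1}x\,d\sigma=3\int_{Q_1}x$. So $R_1\ge3\ge\Psi(\theta)$. Both cases are contradictory.

Suppose that $d\ge2$. Then $B^2=e\ge1$ and $B'^2\le-1$, say. So $B$ is a section, and the opposite section $D$ is an inner edge of $Q_1$. Name $q$ so that at most one edge lies between $D$ and $E_q$. Apply Lemma \ref{base} to $B$. If $B$ is adjacent to $E_q$, the direction of $E_q$ has $\Gamma=0$. Otherwise the direction of $B'$ has $\Gamma=1/e$. By Proposition \ref{mono}(b), it suffices to show that $s_q\ge\frac14$.

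We list $C_q$ by running through the possible fibres of the ruling. The entries in $d$ are the cases where $E_p$ has multiplicity $1$ in its fibre. The entries in $e$ are the cases where its multiplicity is larger, so that $B'$ follows it. In the first seven rows $E_q$ is adjacent to $D$. The lower bounds for $s_q$ come from \eqref{block}; each is a direct check for $d\ge2$, $e\ge1$.
{\small
\[
\begin{array}{lc|lc}
(1,d+3,d+2,d+1,d)&2/5&(1,d+2,2d+3,d+1,d)&2/7\\
(1,d+2,d+1,2d+1,d)&1/3&(1,d+1,3d+2,2d+1,d)&1/4\\
(1,d+1,2d+1,3d+1,d)&2/7&(1,e+3,e+2,e+1,2e+1)&2/5\\
(1,e+2,2e+3,e+1,2e+1)&2/5&(1,e+2,e+1,3e+2,2e+1)&2/5\\
(1,e+1,4e+3,3e+2,2e+1)&3/7&(1,e+1,3e+2,5e+3,2e+1)&3/8\\
(1,e+2,e+1,2e+1,3e+1)&1/2&(1,e+1,3e+2,2e+1,3e+1)&1/2\\
(1,e+1,2e+1,5e+2,3e+1)&4/7&(1,e+1,2e+1,3e+1,4e+1)&1\\ \hline
(1,1,d+2,d+1,d)&2/5&(1,1,d+1,2d+1,d)&1/4\\
(1,2,d+4,d+2,d)&1/3&(1,2,d+2,2d+2,d)&1/3\\
(1,1,e+2,e+1,2e+1)&1/2&(1,1,e+1,3e+2,2e+1)&3/10\\
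(1,1,e+1,2e+1,3e+1)&3/7&&
\end{array}
\]}

\emph{Case 4: $n_1=4$ and $\min(s_p,s_q)<\frac14$.} Say $s_p<\frac14$. By Lemma \ref{chain}(iv), $C_p=(1,1,b,bc-1)$. The inner edges of $Q_1$, starting from $E_p$, have self-intersections $-1,-b-1,-c$. Hence $C_q=(1,c,d+c,d)$ and $s_q=d/(d+c)\ge\frac25$. Let $D$ be the third inner edge.

Suppose that $c\ge4$. Then $D$ is a section. This is clear if $c\ge7$. If $b=1$, blow down the other two inner edges. We get a polygon with at most six edges in which $D^2\le-3$, so $D$ cannot lie in a fibre.

In the fibre that contains $E_q$, the normal of the last edge is $\nu_q-\kappa\nu_D$ for an integer $\kappa\ge0$. Define $\kappa'$ in the same way for the other fibre, which has at least three entries. Then $\kappa\le2$ and $\kappa+\kappa'\le4$. The opposite section $B$ has $B^2=c-\kappa-\kappa'\ge0$. Apply Lemma \ref{base} to $B$ and its neighbour on the side of $E_q$. This gives a direction with $\Gamma=\kappa/(b(c-\kappa)-1)\le2$, contrary to Proposition \ref{mono}(c).

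It remains to treat $b=1$, $c=3$, where $d=2$ and $s_p\ge\frac15$. If an inner edge of $Q_2$ adjacent to $E_p$ or $E_q$ has nonnegative self-intersection, then Proposition \ref{mono}(a) applies, after exchanging $p$ and $q$ if necessary. This always happens when $n_2=3$. Otherwise $Q_2$ has three inner edges, with self-intersections $-c_1,-c_2,-c_3$ and $c_1,c_3\ge1$. The relation $2=d=c_1+c_3-c_1c_2c_3$ forces $(c_1,c_2,c_3)=(1,0,1)$. Lemma \ref{base} for the middle edge gives $\Gamma=1$, contrary to Proposition \ref{mono}(b).

\smallskip
\emph{Case 5: the remaining creases.} Now $2\le n_1\le4$. By Lemma \ref{chain} and Case 4,
\[
s_p,s_q\ge(5-n_1)/4 .
\]
Also $s_p=s_q=1$ if $n_1=2$ and $d\ge2$. Name $p$ and $q$ as in Section 4, and let $j$ be the length of $C'$. The letters (a), (b), (c) refer to Proposition \ref{comp}.

If $E_p$ is a section, then $j\le6-n_1$. So $S(C')\ge(n_1-1)/4$, and (a) applies.

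Suppose that $E_p$ is not a section. Let $j_0\ge n_1$ be the length of the whole chain that extends $C_p$. It ends in $m$, and $j_0+j\le7$. By (c) and \eqref{shal}, we may assume that
\begin{equation}\label{low}
\rho>\frac{2mm'}{3d},
\end{equation}
and in (b) we may take
\[
\beta=\frac{\rho d}{M(C')}>\frac{2mm'}{3M(C')}.
\]
We bound $M(C')$ by \eqref{fib}.

\emph{Let $j\le3$.} If $m'<3d$, then $dS(C')\ge\frac13$ and (a) applies. Otherwise $\rho>2$ and $\beta>\frac12$, and (b) applies.

\emph{Let $j=4$.} Then $j_0\le3$ and $s_p,s_q\ge\frac12$. If $m'\le2$, then $C'$ is a fibre or becomes one when we append $1$. In either case $S(C')\ge\frac1{10}$ and $S^*(C')\ge\frac15$.

First let $d\le m$. If $m'\le2$, then $\rho>\frac23$, and (a) applies with $S^*$. If $m'\ge3$, then $\rho>2$ and $\beta>\frac27$, and (b) applies.

Next let $d>m$. Then $n_1=2$, $j_0=3$, $d=m+1$ and $s_p=s_q=1$. If $m'\le2$, then $dS(C')\ge\frac15$ and (a) applies. If $m'\ge3$ and $m\ge2$, then $\rho>\frac43$ and $\beta>\frac47$, and (b) applies. If $m'\ge3$ and $m=1$, the inner edge of $Q_2$ adjacent to $E_q$ has self-intersection $m'-2>0$. Then Proposition \ref{mono}(a) applies.

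\emph{Let $j=5$.} Then $n_1=j_0=2$ and $d=m$. If $m'=1$, then $\rho>\frac23$, and (a) applies with $S^*(C')\ge\frac15$. So let $m'\ge2$, whence $\rho>\frac43$. If $d\ge2$, then $s_q=1$ and $\beta>\frac13$, and (b) applies.

Finally let $d=1$. In the basis $\nu_p,\nu_q$, the last normal of $C'$ is $(-1,-m')$. If $(0,-1)$ were not a normal, the smooth cone containing it would be spanned by $(1,0)$ and $(-i,-1)$ for some $i\ge1$. This is impossible, since $m'\ge2$. So $E_q$ is a section, and its fibre on the side of $Q_2$ has at most four entries. Now \eqref{shal}, for $v$ parallel to $E_q$, allows $\beta=\frac13$. Since $1/s_q+3\le\frac{13}3<\frac{40}9$, (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{known}(i), the set of classes that contain an extremal metric is nonempty and open. At a limit point of this set in the K\"ahler cone, $\cL\ge0$ on convex functions by continuity. By Proposition \ref{none} and Theorem \ref{known}(ii), the limit class contains an extremal metric. The cone is connected, so every class does.

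The Calabi flow from any K\"ahler metric on a compact surface exists for all time \cite[Theorem 1.1]{CLWZ}. By \cite{LWZ}, the modified flow converges smoothly to an extremal metric if the initial metric can be joined to an extremal metric by a path of metrics whose flows exist for all time. A line segment of K\"ahler forms is such a path, as noted in \cite[Corollary 7.1]{CLWZ}.
\end{proof}

\begin{rmk}\label{sharp}
The theorem fails in rank $7$ \cite{WZ1}. Here is a short verification. Consider
\[
P=\{0\le y\le1,\ \max(0,5y-\tfrac52)\le x\le L\}.
\]
As $L\to\infty$ we have $A=2+O(1/L)$ uniformly on $P$. So for fixed $a>\frac52$, the value $\cL((a-x)_+)$ tends to $-a/4$ plus a constant independent of $a$. It is therefore negative when $a$, and then $L$, are large. Resolving the singular vertex by four short edges gives an unstable Delzant polygon with nine edges. Further small blowups give examples of every higher rank.
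\end{rmk}

\end{document}
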